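\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{On the locus of non-identifiable Waring expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider sums of $r$ powers of degree $d$ of linear forms in $n+1$ variables, and put $N=\binom{n+d}{d}$. We prove that, for $\lceil d/2\rceil<r\le N/(n+1)$, the expressions which fail to be the unique shortest expression of their sum form a set of codimension exactly
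$$\min\{\lfloor (d-1)/2\rfloor(n-1),\ N-r(n+1)\}.$$
This holds for all but finitely many pairs $(n,d)$ with $n\ge2$ and $d\ge 11$. A similar formula holds for non-minimal expressions. Both follow from a structure theorem: if an alternative expression exists along a family whose codimension $c$ is small, and smaller than expected, then it changes at most $53nc$ summands, whatever $r$ is. Near the generic rank we also find the dimension of the set of non-identifiable forms in the span of general powers.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complex form of degree $d$ in $n+1$ variables, given by an \emph{expression}
\begin{equation}\label{expr} T=a_1^d+\dots+a_r^d \end{equation}
as a sum of powers of linear forms. One wants to know whether \eqref{expr} is as short as possible, and whether it is the only expression of its length. When both properties hold, $T$ is \emph{identifiable} of rank $r$. The expressions of length $r$ form a variety of dimension $r(n+1)$, and we ask:

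({\bf Q1}) how large is the set of expressions which are not minimal?

({\bf Q2}) how large is the set of expressions which are not minimal or not unique?

Put $N=\binom{n+d}{d}$. It is known when these sets are dense. For (Q1) this follows from the Alexander--Hirschowitz theorem \cite{AH}. For (Q2), apart from short lists of exceptions, the general expression is unique if $r(n+1)<N$, by Chiantini, Ottaviani and Vannieuwenhoven \cite{COV}, building on \cite{Bal,CC,Mel}. It is not unique if $r(n+1)=N$, by Galuppi and Mella \cite{GM}. When the sets are not dense, these theorems say only that their codimension is positive.

More is known for short expressions. Ballico and Bernardi \cite{BB} and Ballico and Chiantini \cite{BC} treat lengths comparable with $d$, where lines and conics are responsible for non-uniqueness. Criteria of Kruskal or catalecticant type \cite{COVeff,IK} reach lengths of the order of $\binom{n+\lfloor d/2\rfloor}{n}$, which is in general a small fraction of the generic rank. Close to the generic rank, Angelini and Chiantini have analysed single values of $(n,d)$ by liaison and vector bundles. For ternary forms of degree $9$ and $r=18$, the bad forms in the span of general powers fill a hypersurface \cite{ACtern}. For quartics in five variables they found families of codimension $4$ when $r=12$, and of codimension $2$ when $r=13$ \cite{ACquart}. The related Terracini loci and singular loci of secant varieties are studied in \cite{BBF,FH}.

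We answer both questions for \emph{every} length $r$, for all but finitely many pairs $(n,d)$ with $n\ge2$ and $d\geq 11$. An alternative expression has two natural sources. The first is local: a little more than $d/2$ of the points $[a_i]$ lie on a line, so that part of the sum is a binary form which can be rewritten. The second is global: a count of parameters predicts that having another expression of length $s$ imposes $N-s(n+1)$ conditions. We prove in Theorem \ref{main} that the better of these two sources gives the exact codimension:
\begin{align*}
\text{(Q1)}&\qquad \min\Big\{\Big\lfloor \frac d2\Big\rfloor(n-1),\ \ N-(r-1)(n+1)\Big\},\\
\text{(Q2)}&\qquad \min\Big\{\Big\lfloor \frac{d-1}2\Big\rfloor(n-1),\ \ N-r(n+1)\Big\}.
\end{align*}
Here $r$ is large enough for the local source to occur, and a negative value is read as $0$. When the first term is strictly smaller, the components of maximal dimension are exactly the ones given by collinear points. In our range of $(n,d)$, the theorems of \cite{AH,COV,GM} amount to saying when the two numbers are positive. We do not use those theorems in the proof.

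The formulas come from a structure theorem, which holds in much higher codimension (Theorem \ref{local}). Suppose that alternative expressions exist along a family of codimension $c$ smaller than the predicted one. Suppose also that $c$ is at most a small constant times $n^{-7}\binom{n+d-1}{d}$, or times $d^2$ if $n=2$. Then the two expressions share all but at most $53nc$ summands.

We also show that the phenomenon found in \cite{ACtern,ACquart} occurs for all our pairs $(n,d)$. If $0\le N-r(n+1)\le nd$, then the span of $r$ \emph{general} powers contains non-identifiable forms with no zero coefficient, and they form a set of codimension exactly $N-r(n+1)$ (Theorem \ref{general}). Hence no criterion which looks only at the points $[a_i]$ can cover all subgeneric ranks.

The method extends that of weak defectivity \cite{CC} from general expressions to families of positive codimension. A family which is larger than expected yields many hypersurfaces singular at the points of both expressions. Their singular loci then impose few conditions on forms of degree $d$. The main new tool is a lower bound for the Hilbert function of an arbitrary variety through general points, valid up to the generic rank (Proposition \ref{key}).

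Some restriction on $(n,d)$ is necessary: the formula for (Q2) fails for quartics in five variables and $r=13$, by \cite{ACquart}. The bound $d\ge11$ comes from our estimates, and we do not determine the finite list of exceptions.

Section \ref{sec:prel} fixes the notation and collects the known tools. In Section \ref{sec:main} we prove the bound on Hilbert functions and the structure theorem, then construct alternative expressions on plane curves, and finally compute the codimensions.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Let $V=\C^{n+1}$ be the space of linear forms, $n\ge 2$, and let $\Pj^n=\Pj(V)$. Let $R$ be the ring of polynomial functions on $V$. Then $R_j$ is dual to $S^jV$, with $\langle F,a^j\rangle=F(a)$. Put
$$N_j=\binom{n+j}{n},\qquad M_j=\binom{n-1+j}{n-1}=N_j-N_{j-1},\qquad N=N_d.$$
The Hilbert function of a subscheme $Y\subset\Pj^n$ is $h_Y(j)=\dim (R/I_Y)_j$. It is the dimension of the \emph{span} $(I_Y)_j^\perp\subset S^jV$ of $Y$ in degree $j$. The length of a finite scheme $X$ is $\ell(X)$. Double and triple points are defined by the square and the cube of the ideal of a point, and $2Z$ is the union of the double points supported on a finite set $Z$. The span in degree $d$ of the double point at $[a]$ is $a^{d-1}V$.

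\begin{defn}
Let $\Ec_r\subset V^r$ be the open set of tuples $a=(a_1,\dots,a_r)$ of non-zero, pairwise non-proportional linear forms. We call $a$ an \emph{expression} of length $r$. Its \emph{summands} are the $a_i^d$, their sum is $\Sigma(a)$, and its \emph{support} is $A=\{[a_1],\dots,[a_r]\}$. Two expressions are \emph{equivalent} if they have the same set of summands. For $s\le r$ put
$$\Bc_{r,s}=\{a\in\Ec_r:\ \Sigma(a)=\Sigma(b)\text{ for some $b$ of length $\le s$ not equivalent to $a$}\}.$$
\end{defn}

These sets are constructible. Question (Q1) concerns $\Bc_{r,r-1}$, and (Q2) concerns $\Bc_{r,r}$. We always write $A,B$ for the supports of $a,b$.

\subsection{Hilbert functions of finite schemes}
A finite set $Z$ is \emph{independent in degree $j$} if $h_Z(j)=\ell(Z)$, that is, if there is no non-trivial relation $\sum_{[z]\in Z}\lambda_zz^j=0$. It is a \emph{circuit in degree $j$} if it is minimally dependent. A collinear circuit has $j+2$ points. A relation can be \emph{contracted} with any $F\in R_t$, $t\le j$, which gives $\sum\lambda_zF(z)z^{j-t}=0$. Contraction with linear forms shows that if $Z$ is independent in degree $j$, then $Z\cup\{P\}$ is independent in all degrees $>j$, for any point $P$.

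The next statement is the classical catalecticant criterion, see \cite{IK}.

\begin{prop}\label{cat}
If $a\in\Bc_{r,r}$, then $A$ is dependent in degree $\lfloor (d-1)/2\rfloor$. If $a\in\Bc_{r,r-1}$, then $A$ is dependent in degree $\lfloor d/2\rfloor$.
\end{prop}
\begin{proof}
Let $\Sigma(a)=\Sigma(b)$ with $\ell(B)\le r$, and let $A$ be independent in a degree $\delta\le d/2$. Contraction with $R_\delta$ shows that, in degree $d-\delta$, the span of $B$ contains that of $A$. Hence $\ell(B)=r$ and the two spans are equal. If $\delta<d/2$, the previous observation gives $B=A$, and then $a,b$ are equivalent.
\end{proof}

\begin{prop}[{\cite[Lemma 34]{BGI}}]\label{line}
A set of at most $2j+1$ points which is dependent in degree $j\geq 1$ contains $j+2$ collinear points.
\end{prop}

We will estimate the Hilbert function of a closed set $\Gamma$ in two ways. First, for any finite scheme $X$,
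\begin{equation}\label{envelope}
h_\Gamma(j)\ \ge\ h_{X\cap\Gamma}(j)\ \ge\ \ell(X\cap\Gamma)-\big(\ell(X)-h_X(j)\big).
\end{equation}
If $\Gamma$ has dimension at least $\gamma\ge0$ at $P$, then it meets the double point at $P$ in length at least $\gamma+1$, and the triple point in length at least $\binom{\gamma+2}2\ge2\gamma+1$. Second, let $H$ be a hyperplane and let $\Gamma'$ be the union of the components of $\Gamma$ not contained in $H$. The restriction sequence gives
\begin{equation}\label{cast}
h_\Gamma(j)\ \ge\ h_{\Gamma\cap H}(j)+h_{\Gamma'}(j-1).
\end{equation}

\subsection{Approximate interpolation}
The following is the stationarity lemma of Taveira Blomenhofer and Casarotti \cite{TC}, who trace the idea to \AA dlandsvik and Nenashev. We repeat their argument because we need several types of subspaces at once.

\begin{prop}\label{stat}
Let $E_1,\dots,E_m\subset S^jV$ be subspaces of dimension at most $w$. Let $\Lambda$ be a sum of finitely many translates of the $E_i$ by independent general elements of $GL(V)$. Then either the sum is direct, or $\dim\Lambda\ge N_j-mw^2$.
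\end{prop}
\begin{proof}
Suppose that a summand $E$ meets the sum $\Lambda_0$ of the others non-trivially. We may keep $E$ fixed and let the others vary. Let $\Lambda_t$ be obtained by adding to $\Lambda_0$ further general translates, $t$ for each $E_i$. The numbers $\dim(E\cap\Lambda_t)$ are non-decreasing and lie in $[1,w]$. So $E\cap\Lambda_t=E\cap\Lambda_{t+1}$ for some $t<w$.

Replace one summand of $\Lambda_t$ by a new general translate of the same space. The old and the new sum lie in a general $\Lambda_{t+1}$, so they have the same intersection with $E$. Replacing the summands one at a time, we find a fixed vector $v\ne0$ which lies in the general $\Lambda_t$. Every translate of $v$ then has the same property. Finitely many translates of $v$ span the irreducible representation $S^jV$. Thus $\Lambda_t=S^jV$, and $\dim\Lambda_0\ge N_j-tmw$.
\end{proof}

Put $\tau=\binom{n+2}{2}$, the length of a triple point, and $L=3\tau^2$.

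\begin{cor}\label{fat}
A general union $X$ of simple, double and triple points of $\Pj^n$ satisfies $h_X(j)\ge\min\{\ell(X),N_j-L\}$ for all $j\ge0$. The same holds in a hyperplane, with $M_j$ in place of $N_j$.
\end{cor}
\begin{proof}
For $j\ge2$ apply Proposition \ref{stat} to the spans of the three types of points. For $j<2$ there is nothing to prove.
\end{proof}

\subsection{Contact loci}
We use Terracini's argument on singular hypersurfaces in the following form; compare \cite{CC}. Let $\Yc$ be an irreducible variety with morphisms $F:\Yc\to R_d\setminus\{0\}$ and $P_1,\dots,P_m:\Yc\to\Pj^n$, such that the hypersurface $F(y)=0$ is singular at each $P_i(y)$. Let $\Fc$ be the closure of the image of $F$. For general $y$, let $\Yc_y$ be the component through $y$ of the fibre of $F$, and let $\Gamma_i$ be the closure of $P_i(\Yc_y)$. The \emph{contact locus} is $\Gamma=\bigcup\Gamma_i$. It lies in the hypersurface $F(y)=0$.

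\begin{prop}\label{contact}
The tangent space to $\Fc$ at $F(y)$ is contained in $(I_\Gamma)_d$.
\end{prop}
\begin{proof}
By generic smoothness, we may assume that the differential of $F$ maps onto this tangent space at every $y'\in\Yc_y$. Differentiate the identity $F(y')(P_i(y'))=0$. Since $P_i(y')$ is a singular point, the term coming from its motion is zero. Thus every tangent vector vanishes at $P_i(y')$.
\end{proof}

\section{Forms of degree at least $11$}\label{sec:main}

From now on we assume that
\begin{equation}\tag{$*$}
n\ge2,\qquad d\ge11,\qquad n+d\ \text{ is larger than a suitable absolute constant.}
\end{equation}
Fix a small absolute constant $\varepsilon>0$ and put
$$G=\lfloor\varepsilon M_d/n^6\rfloor\ \text{ if }n\ge3,\qquad G=\lfloor\varepsilon N\rfloor\ \text{ if }n=2.$$
The constants implied by $O(\cdot)$ and $\gtrsim$ are absolute and do not depend on $\varepsilon$. We choose $\varepsilon$ first, and the constant in $(*)$ afterwards.

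For $m\ge2$ the ratio $\binom{m+i}{m}/\binom{2+i}{2}$ is non-decreasing in $i$. Hence, for a fixed $i_0\geq 1$, we have $\binom{m+i}{m}\gtrsim m^{i_0}i^2$ when $i\ge i_0$. This gives
\begin{equation}\label{growth}
G\gtrsim\varepsilon n^5d^2,\qquad N_{\lfloor (d-1)/2\rfloor}\gtrsim n^5d^2 .
\end{equation}
Moreover $nG=O(\varepsilon N)$ and $N_{d-1}=dN/(n+d)\ge 2N/(n+1)$. Therefore
\begin{equation}\label{sizes}
L\le G,\qquad (n+2)nd<G,\qquad (n+2)G\le N_{d-1},\qquad \frac N{n+1}+1\le N_{d-1}.
\end{equation}

\subsection{Varieties through general points}

We begin with a numerical estimate. Write $x_+=\max\{x,0\}$.

\begin{lem}\label{num}
There is an absolute constant $c_0>0$ such that, for $n\ge3$,
$$\frac1{n-1}\sum_{j=0}^d\Big(M_j-\frac{M_d}n\Big)_+\ \le\ \frac N{n+1}-c_0\frac{dM_d}{n^3}.$$
\end{lem}
\begin{proof}
For $j=d-i$ we have
$$\frac{M_d}{M_j}=\prod_{l=j+1}^d\Big(1+\frac{n-1}l\Big)\ge1+i\,\frac{n-1}d+\binom i2\frac{(n-1)^2}{d^2}.$$
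It follows that
$$\frac{(M_j-M_d/n)_+}{n-1}\le\frac{M_j}n\Big(\frac jd-\theta_i\Big),\qquad\text{where }\ \theta_i=\min\Big\{\frac{d-i}d,\binom i2\frac{n-1}{d^2}\Big\}.$$
Since $\sum_j jM_j=ndN/(n+1)$, it is enough to prove $\sum_i\theta_iM_{d-i}\gtrsim dM_d/n^2$.

If $d\le8n$, the term $i=2$ suffices: $M_{d-2}\gtrsim d^2M_d/n^2$ and $\theta_2\gtrsim\min\{1,n/d^2\}\gtrsim 1/d$. If $d>8n$, there are at least $d/(8n)$ integers $i$ between $d/(4n)$ and $d/(2n)$. For each of them $\theta_i\gtrsim1/n$, and $M_{d-i}/M_d=\prod_{l=1}^{n-1}\big(1-\frac i{d+l}\big)\ge\frac12$.
\end{proof}

A variety through general points should impose at least as many conditions as its tangent spaces at these points. We prove that it imposes many more, even when the corresponding double points of $\Pj^n$ leave no room in degree $d$.

\begin{prop}\label{key}
Let $P_1,\dots,P_r$ be general points, with $r\le N/(n+1)+1$. Let $\Gamma$ be any closed set which contains them and lies in a hypersurface of degree $d$. Let $\gamma_i$ be integers with $0\le\gamma_i\le\dim_{P_i}\Gamma$, and put $\sigma=\sum\gamma_i$. Then
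\begin{equation}\label{keyineq} h_\Gamma(d)\ \ge\ r+\sigma+\min\{\sigma,G\}.\end{equation}
\end{prop}
\begin{proof}
Fix the integers $\gamma_i\le n-1$ and an integer $h<N$. Consider the $r$-tuples for which some subspace of codimension $h$ in $R_d$ has a base locus containing each $P_i$, with local dimension at least $\gamma_i$. They form a closed set, because local fibre dimension is upper semicontinuous and the Grassmannian is projective. There are finitely many choices of $h$ and of the $\gamma_i$. So it suffices, for given $\gamma_i$, to find \emph{one} $r$-tuple for which \eqref{keyineq} holds for every $\Gamma$.

Order the indices so that $\gamma_1\ge\dots\ge\gamma_r$, and let $m$ be the number of positive $\gamma_i$. Shrinking $\Gamma$, we may assume $\Gamma=\bigcup\Gamma_i$, where $\Gamma_i$ is irreducible of dimension $\gamma_i$ and contains $P_i$.

\smallskip\emph{Step 1.} Suppose that $r+nm+\tau G+L\le N$, and take general points. Let $X$ be triple at the first $\min\{m,G\}$ points, double at the other points with $\gamma_i>0$, and simple at the rest. By Corollary \ref{fat}, $h_X(d)=\ell(X)$. Since $\ell(X\cap\Gamma)\ge r+\sigma+\min\{\sigma,G\}$, we conclude by \eqref{envelope}. In the remaining steps we may therefore assume the opposite inequality, which gives
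\begin{equation}\label{many} m\ge\frac N{n+1}-O(nG).\end{equation}

\smallskip\emph{Step 2.} Let $n=2$, and take general points. Then $\Gamma$ contains a curve through $m\ge 3N/10$ general points. Its degree $t$ satisfies $\binom{t+2}2>m$, so $t\ge d/2+2$, because $d$ is large. Hence $\dim(I_\Gamma)_d\le d^2/8\le N/4$, and $h_\Gamma(d)\ge3N/4\ge2r+G\ge r+\sigma+G$.

\smallskip
Now let $n\ge3$. Put $u=\lfloor M_d/n\rfloor$. Since
$$\frac N{n+1}-\frac{M_d}n=\frac{(d-1)M_d}{n(n+1)},$$
inequality \eqref{many} gives $m\ge u+3G$. As in the Horace method, take $P_1,\dots,P_u$ general in a hyperplane $H$, and take the other points general in $\Pj^n$. Let $q$ be the number of indices $i\le u$ with $\Gamma_i\subset H$. Let $\Gamma'$ be the union of the $\Gamma_i$ not contained in $H$. We distinguish two cases according to the size of $q$.

\smallskip\emph{Step 3.} Suppose that $q\ge3\tau G+2n+1$. The double points of $H$ at $P_1,\dots,P_u$ have total length $un\le M_d$. The one at $P_i$ meets $\Gamma\cap H$ in length at least $\gamma_i+1$ if $\Gamma_i\subset H$, and at least $\gamma_i$ otherwise. By \eqref{envelope} and Corollary \ref{fat},
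\begin{equation}\label{trace} h_{\Gamma\cap H}(d)\ge\sum_{i\le u}\gamma_i+q-L.\end{equation}

Let $S$ be the set of the $u-q$ points $P_i\in H$ with $\Gamma_i\not\subset H$. Let $X'$ be triple at $P_{u+1},\dots,P_{u+3G}$ and double at the other points outside $H$. Put $X=X'\cup S$. Then
$$\ell(X)\le r(n+1)-un-q+3\tau G\le(N+n+1)-(M_d-n)-(2n+1)=N_{d-1}.$$
The set $S$ is general in $H$, and $X'$ is disjoint from $H$. So
$$h_X(d-1)=\min\{h_{X'}(d-1)+\ell(S),\ h_{X'\cup H}(d-1)\},$$
where $h_{X'\cup H}(d-1)=M_{d-1}+h_{X'}(d-2)$. Since $\ell(S)\le u\le M_{d-1}$, Corollary \ref{fat} shows that both terms are at least $\min\{\ell(X),N_{d-1}-L\}\ge\ell(X)-L$. At the triple points $\gamma_i\ge1$. Thus \eqref{envelope} gives
$$h_{\Gamma'}(d-1)\ge(u-q)+\sum_{i>u}(\gamma_i+1)+3G-L.$$
Adding \eqref{trace} and using \eqref{cast}, we get $h_\Gamma(d)\ge r+\sigma+3G-2L\ge r+\sigma+G$.

\smallskip\emph{Step 4.} Suppose that $q<3\tau G+2n+1$, so that $q=O(n^2G)$. Put $Y=\Gamma'\cap H$. No component of $\Gamma'$ lies in $H$, so repeated use of \eqref{cast} gives
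$$h_\Gamma(d)\ge h_{\Gamma'}(d)\ge\sum_{j=0}^dh_Y(j).$$
Let $\kappa=n-\sigma/r\ge1$ be the mean of the non-decreasing sequence $n-\gamma_i$. For $0\le j\le d$ put
$$v_j=\Big\lfloor\frac{(M_j-M_d/n)_+}{n-1}\Big\rfloor\le u.$$
Let $X_j\subset H$ be double at $P_1,\dots,P_{v_j}$ and simple at $P_{v_j+1},\dots,P_u$. Its length is $u+(n-1)v_j\ge M_j-n$, so $h_{X_j}(j)\ge M_j-L$ by Corollary \ref{fat}. Moreover
$$\ell(X_j)-\ell(X_j\cap Y)\le\sum_{i\le v_j}(n-\gamma_i)+nq\le\kappa v_j+nq.$$
By \eqref{envelope}, $h_Y(j)\ge M_j-\kappa v_j-O(n^3G)$. We sum over $j$ and apply Lemma \ref{num}:
$$h_\Gamma(d)\ge N-\frac{\kappa N}{n+1}+c_0\frac{dM_d}{n^3}-O\Big(\varepsilon\frac{dM_d}{n^3}\Big).$$
Finally, $r+\sigma=r(n+1-\kappa)\le N-\kappa N/(n+1)+n$, and $n+G\le2\varepsilon M_d/n^6$. For small $\varepsilon$ we obtain $h_\Gamma(d)\ge r+\sigma+G$.
\end{proof}

A first consequence is an Alexander--Hirschowitz theorem in the presence of an arbitrary small scheme.

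\begin{prop}\label{interp}
Let $X\subset\Pj^n$ be a finite scheme, possibly empty, with $t=h_X(d)\le G$. For every $p$, a general set $A$ of $p$ points satisfies
$$h_{X\cup2A}(d)=\min\{N,\ t+p(n+1)\}.$$
\end{prop}
\begin{proof}
Let $p\ge1$ be minimal such that the equality fails. Then $t+(p-1)(n+1)<N$. Consider the irreducible variety $\Yc$ of pairs $(A,F)$, where $A$ is a general ordered set of $p$ points and $0\ne F\in(I_{X\cup2A})_d$. We have $\dim\Yc>N-t-p$. Let $\Gamma=\bigcup\Gamma_i$ be the contact locus, and put $\sigma=\sum\dim\Gamma_i$. Then $\dim\Yc_y\le\sigma$. Since $\Fc\subset(I_X)_d$, Proposition \ref{contact} gives $\dim\Fc\le N-h_{X\cup\Gamma}(d)$. Hence
$$h_{X\cup\Gamma}(d)<t+p+\sigma.$$
As $h_{X\cup A}(d)=t+p$, we get $\sigma>0$. By symmetry all the $\Gamma_i$ have the same dimension, so $\sigma\ge p$. On the other hand, Proposition \ref{key} gives $\min\{\sigma,G\}<t\le G$. Thus $p<G$.

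Write $A=A'\cup\{P\}$. Then $h_{X\cup2A'}(d-1)\le h_{X\cup2A'}(d)<(n+2)G\le N_{d-1}$. So a non-zero $F\in R_{d-1}$ vanishes on $X\cup2A'$, and it does not vanish at the general point $P$. The space $FR_1$ shows that $2P$ imposes $n+1$ further conditions in degree $d$. This contradicts the choice of $p$.
\end{proof}

\subsection{Common summands}

Next we show that if a finite set spans little more than a general subset of it, then its relations involve few of the general points.

\begin{prop}\label{span}
Let $A$ be a general set of at most $N/(n+1)+1$ points. Let $Z\supset A$ be a finite set with $h_Z(d)\le\ell(A)+t$, where $0\le t\le2G$ is an integer. Then at most $13t$ points of $A$ have a non-zero coefficient in some relation of degree $d$ among the points of $Z$.
\end{prop}
\begin{proof}
We first claim that if a relation of degree $d$ involves exactly $m$ points of $A$, and at most $q\le8G+1$ other points, then $m\le3q/2$. Let $A'$ be the set of these $m$ points. Since $A'$ is general, a component of the variety defined by
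$$\sum_{i=1}^m\lambda_ia_i^d=\sum_{l=1}^qb_l^d,\qquad\lambda_i\ne0,\quad a_i,b_l\in V,$$
dominates the space $V^m$ of the $a_i$. At a general point of it, every tangent vector to $V^m$ lifts. Differentiating, we find that all the spaces $a_i^{d-1}V$ lie in $\sum\C a_i^d+\sum b_l^{d-1}V$. Hence $h_{2A'}(d)\le m+(n+1)q<N-L$. Corollary \ref{fat} then gives $h_{2A'}(d)=(n+1)m$. So $nm\le(n+1)q$, and the claim follows.

Choose $S\subset Z\setminus A$, with $\ell(S)\le t$, such that $A\cup S$ gives a basis of the span of $Z$ in degree $d$. Each other point $P\in Z$ determines a relation supported on $\{P\}\cup A\cup S$, and these relations generate all the others. Let $A_P\subset A$ be the set of points of $A$ which occur in the relation of $P$. For a set $J$ of such points put $A_J=\bigcup_{P\in J}A_P$. Applying the claim to a general combination of the relations, we get
$$\ell(A_J)\le\tfrac32\,(t+\ell(J))\qquad\text{whenever }\ell(J)\le3t+1.$$
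Start with $J=\emptyset$, and add a point to $J$ as long as there is one which enlarges $A_J$ by at least two elements. By the last inequality we cannot reach $\ell(J)=3t+1$. So the process stops with $\ell(J)\le3t$ and $\ell(A_J)\le6t$. Put $S'=S\cup A_J$, so that $\ell(S')\le7t$.

Suppose that $Q\in A_P\setminus A_J$ for some $P$. The relation of $P$ is then supported on $\{P,Q\}\cup S'$. Take $x\in R_1$ vanishing at $P$ and not at $Q$, and any $F\in(I_{S'})_{d-1}$. Pairing the relation with $xF$ gives $F(Q)=0$. Thus $Q$ lies in the span of $S'$ in degree $d-1$. By \eqref{sizes}, $A$ is independent in degree $d-1$, so there are at most $7t$ such points $Q$. Together with $A_J$ this makes at most $13t$ points.
\end{proof}

We can now prove the structure theorem.

\begin{thm}\label{local}
Assume $(*)$, and let $s\le r\le N/(n+1)+1$. Let $W\subset\Ec_r\times\Ec_s$ be an irreducible locally closed set of pairs $(a,b)$ with $\Sigma(a)=\Sigma(b)$. Let $c$ be the codimension of its image in $\Ec_r$. Suppose that
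$$c<N-s(n+1)\qquad\text{and}\qquad(n+2)c<G.$$
Then, for every $(a,b)\in W$, all but at most $53nc$ summands of $a$ are summands of $b$.
\end{thm}
\begin{proof}
The conclusion is a closed condition on $(a,b)$. If it fails somewhere, replace $W$ by the open set where it fails. Cutting with general hyperplanes and shrinking, we may also assume that $W\to\Ec_r$ has finite fibres, with the same value of $c$. Then $\dim W=r(n+1)-c$. To get a contradiction, it is enough to prove the conclusion for a general pair of this new $W$.

Put $Z=A\cup B$. The differential of $(a,b)\mapsto\Sigma(a)-\Sigma(b)$ has rank $h_{2Z}(d)$, and it vanishes on the tangent space to $W$. Hence
$$h_{2Z}(d)\le s(n+1)+c<N.$$
Let $\Yc$ be the irreducible variety of triples $(a,b,F)$, with $(a,b)$ general in $W$ and $0\ne F\in(I_{2Z})_d$. Then
$$\dim\Yc\ge\big(r(n+1)-c\big)+\big(N-s(n+1)-c\big)\ge N-2c.$$
Let $\Gamma\supset Z$ be the contact locus defined by all the points of $A$ and $B$. Let $\gamma_i\le n-1$ be the dimension of the locus $\Gamma_i$ swept by $[a_i]$. The fibre $\Yc_y$ maps with finite fibres to the product of the affine cones over $\Gamma_1,\dots,\Gamma_r$. So $\dim\Yc_y\le r+\sum\gamma_i$. Proposition \ref{contact} gives $\dim\Fc\le N-h_\Gamma(d)$, and therefore
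\begin{equation}\label{upper} h_\Gamma(d)\le r+\sum_{i=1}^r\gamma_i+2c.\end{equation}

The image of $W$ in $(\Pj^n)^r$ has codimension at most $c$. Consider its projections to the first $i$ factors, and let $I$ be the set of indices $i$ at which their dimension grows by $n$. Then $|I|\ge r-c$, and the points $[a_i]$, $i\in I$, are general. Put $\sigma=\sum_{i\in I}\gamma_i$. Proposition \ref{key} and \eqref{upper} give
$$|I|+\sigma+\min\{\sigma,G\}\ \le\ h_\Gamma(d)\ \le\ |I|+\sigma+(n+2)c.$$
Since $(n+2)c<G$, we get $\sigma\le(n+2)c$. Thus $h_Z(d)\le h_\Gamma(d)\le|I|+2(n+2)c$.

By Proposition \ref{span}, all but at most $26(n+2)c$ of the points $[a_i]$, $i\in I$, have coefficient zero in the relation $\Sigma(a)-\Sigma(b)=0$. For such a point, $a_i^d$ is a summand of $b$. The number of remaining summands of $a$ is at most $c+26(n+2)c\le53nc$.
\end{proof}

For the rest of the paper we let $s\in\{r-1,r\}$, and put
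$$\delta=\Big\lfloor\frac{d-1+r-s}2\Big\rfloor\ge5,\qquad k=N-s(n+1).$$

\begin{cor}\label{small}
Let $\Uc\subset\Bc_{r,s}$ be irreducible and locally closed, of codimension $c$ in $\Ec_r$, with $c<k$ and $c\le nd$. Then the support of a general $a\in\Uc$ contains a circuit in degree $\delta$ with at most $53n^2d$ points.
\end{cor}
\begin{proof}
For some $s'\le s$, an irreducible family of non-equivalent pairs $(a,b)\in\Ec_r\times\Ec_{s'}$ with $\Sigma(a)=\Sigma(b)$ dominates $\Uc$. Theorem \ref{local} applies to it, by \eqref{sizes}. Cancel the common summands. What is left of $a$ has length $r'$, with $1\le r'\le53nc$, and lies in $\Bc_{r',r'-(r-s)}$. Its support is dependent in degree $\delta$, by Proposition \ref{cat}.
\end{proof}

\subsection{Small circuits}

Among the circuits in Corollary \ref{small}, the collinear ones have the least codimension.

\begin{prop}\label{circ}
Let $m\le53n^2d$, and let $\Zc\subset(\Pj^n)^m$ be an irreducible locally closed family of non-collinear circuits in degree $\delta$. Then $\codim\Zc>\delta(n-1)$.
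\end{prop}
\begin{proof}
Let $Z$ be general in $\Zc$. It carries a relation of degree $\delta$ with no zero coefficient. We first show that
\begin{equation}\label{two} h_Z(i)\ge2i+1\qquad\text{for }1\le i\le\delta.\end{equation}
Otherwise, a maximal subset $U\subsetneq Z$ independent in degree $i$ has at most $2i$ points. By Proposition \ref{line}, each point of $Z\setminus U$ lies on a line through $i+1$ points of $U$. There is only one such line, since two would contain $2i+1$ points of $U$. So the points of $Z$ off this line are at least $1$ and at most $i-1$. Contract the relation with a linear form vanishing on the line and at none of these points. We find that they are dependent in degree $\delta-1$, which is impossible for so few points.

For $1\le t<\delta$ let $\gamma(t)$ be the largest integer $\gamma$ with $\binom{\gamma+t}t\le h_Z(t)$. We claim that
\begin{equation}\label{cod} \codim\Zc\ge(n-\gamma(t))\,h_Z(\delta-t).\end{equation}
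Take $U\subset Z$ independent in degree $\delta-t$, with $h_Z(\delta-t)$ points. Contraction with any $F\in(I_{Z\setminus U})_t$ shows that $F$ vanishes on $U$. So $U$ lies in the base locus $Y$ of $(I_{Z\setminus U})_t$. As $h_Y(t)\le h_Z(t)$, we have $\dim Y\le\gamma(t)$. Hence the projection of $\Zc$ which forgets $U$ has general fibres of dimension at most $\gamma(t)\ell(U)$, and \eqref{cod} follows.

Suppose that $d\geq d_1$, where $d_1$ is a large absolute constant, and take $t=\lfloor\delta/4\rfloor$. If $\gamma>(n+2)/3$, then $\gamma\ge2$, and Vandermonde's identity gives
$$\binom{\gamma+t}t\ge\binom\gamma2\binom t2\ge\frac{n^2t^2}{144}>53n^2d.$$
So $n-\gamma(t)\ge2(n-1)/3$. By \eqref{two}, $h_Z(\delta-t)>3\delta/2$, and we conclude by \eqref{cod}.

If $d<d_1$, then $n$ is large by $(*)$. If $h_Z(1)>2\delta$, take $t=3$. Then $\gamma(3)=O(n^{2/3})\le n/2$ and $h_Z(\delta-3)>2\delta$, so $\codim\Zc>\delta n$. If $h_Z(1)\le2\delta$, take $t=1$. Then $\codim\Zc\ge(n-2\delta)(2\delta-1)>\delta n$.
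\end{proof}

\subsection{Case $0\le k\le nd$}

In this range we construct a family of the predicted codimension. We start with residues on a plane curve, that is, with the classical Cayley--Bacharach relation, which also lies behind the examples of \cite{ACtern,ACquart}.

\begin{exa}\label{block}
Let $e$ be even, with $4\le e\le(d+1)/3$, and let $\eta\in\{0,1\}$. Put $g=(e-1)(e-2)/2$ and $p=e(d-e+3)/2$, so that $p>2g$. We construct $a\in\Ec_{p+\eta}$ and $b\in\Ec_p$, with disjoint supports, such that
$$\Sigma(a)=\Sigma(b),\qquad h_{2B}(d)=(n+1)p,\qquad h_{A\cup2B}(d)\ge(n+1)p+g-1.$$

Let $C$ be a smooth curve of degree $e$ in a plane of $\Pj^n$. It has genus $g$ and canonical bundle $\Oc_C(e-3)$. Let $B$ be a general set of $p$ points of $C$, and let $D$ be an effective divisor of degree $\eta$ disjoint from $B$. The bundle $\Oc_C(d-e+3)(D-B)$ has degree $p+\eta>2g$, so it has no base points. Take in its linear system a reduced divisor $A$ disjoint from $B$ and $D$. Let $\varphi$ and $\psi$ be sections with divisors $D$ and $A+B$. For $F\in R_d$, the quotient $F\varphi/\psi$ is a differential on $C$ with at most simple poles on $A\cup B$. The residue theorem gives $\sum_{[z]\in A\cup B}\lambda_zF(z)=0$, with non-zero $\lambda_z$ independent of $F$. Rescaling the vectors $z$, we obtain $\Sigma(a)=\Sigma(b)$.

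The map $R_d\to H^0(\Oc_C(d))$ is onto, and the target has dimension $2p+g-1$. The bundle $\Oc_C(d)(-2B)$ has degree $2g-2$ and is not canonical, since $B$ is general. Hence the divisor $2B$ imposes $2p$ conditions on $H^0(\Oc_C(d))$. The divisor $A+2B$ imposes $2p+g-1$ conditions, since its degree exceeds $ed$.

It remains to count the conditions normal to $C$. As $d\ge2e$, we have $h^0(\Oc_C(d-e))\ge e(d-e)-g+1\ge p$. So $B$ is independent in degrees $d-e$ and $d-1$. The multiples of the equation of $C$ and of the $n-2$ equations of its plane therefore have arbitrary normal derivatives at the points of $B$. Thus the double points of $\Pj^n$ at $B$ impose $(n-1)p$ conditions on $(I_C)_d$. Both statements on Hilbert functions follow.
\end{exa}

\begin{prop}\label{transv}
If $0\le k\le nd$, there are $a\in\Ec_r$ and $b\in\Ec_s$, with $B\not\subset A$, such that
$$\Sigma(a)=\Sigma(b),\qquad h_{2B}(d)=s(n+1),\qquad h_{A\cup2B}(d)=N.$$
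\end{prop}
\begin{proof}
We first find two expressions with the same sum and with disjoint non-empty supports $A_0,B_0$, such that $\ell(A_0)-\ell(B_0)=r-s$ and
\begin{equation}\label{seed}
h_{2B_0}(d)=(n+1)\ell(B_0),\qquad(n+1)\ell(B_0)+nd\le h_{A_0\cup2B_0}(d)\le G.
\end{equation}
If $d\ge100n$, use Example \ref{block} with $\eta=r-s$ and $2\sqrt{nd}\le e\le3\sqrt{nd}$. Then $g-1\ge e^2/4\ge nd$. The length of $A_0\cup2B_0$ is $O(n^{3/2}d^{3/2})$, which is at most $G$ by \eqref{growth}.

If $d<100n$, then $n$ is large. Take the union of $nd$ general translates of Example \ref{block} with $e=4$, one with $\eta=r-s$ and the others with $\eta=0$. Each scheme $A\cup2B$ has a span of dimension $O(nd)$. The total dimension and the error term of Proposition \ref{stat} are both $O(n^2d^2)$, hence at most $G$ by \eqref{growth}. So the spans form a direct sum, and \eqref{seed} follows.

We have $(n+1)\ell(B_0)\le G\le N-nd\le s(n+1)$. Add the same $s-\ell(B_0)$ general summands to both expressions. The statement follows from Proposition \ref{interp}, applied to $X=2B_0$ and to $X=A_0\cup2B_0$.
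\end{proof}

\begin{thm}\label{general}
Assume $(*)$. Let $s\in\{r-1,r\}$, and suppose that $k=N-s(n+1)$ satisfies $0\le k\le nd$. Let $a_1,\dots,a_r$ be general linear forms. Then the set of $\lambda\in(\C^*)^r$ for which $\sum\lambda_ia_i^d$ has a different expression of length at most $s$ is non-empty, and has codimension exactly $k$.
\end{thm}
\begin{proof}
Consider the map
$$\Phi(a,\lambda,b)=\sum_{i=1}^r\lambda_ia_i^d-\sum_{l=1}^sb_l^d$$
near the zero $(a^0,\mathbf 1,b^0)$ given by Proposition \ref{transv}. Its differential with respect to $(\lambda,b)$ has rank $h_{A\cup2B}(d)=N$, so it is onto. Its differential with respect to $b$ has rank $h_{2B}(d)$, so it is injective. By the implicit function theorem, for every $a$ near $a^0$ the nearby zeros $(\lambda,b)$ form a non-empty manifold of dimension $r+s(n+1)-N=r-k$. The projection to $\lambda$ is an immersion on it, and the condition $B\not\subset A$ persists. A Euclidean open set is Zariski dense, and all our sets are constructible. Hence the codimension is at most $k$ for general $a$.

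Suppose that it is equal to $c<k$. Then $\Bc_{r,s}$ contains an irreducible locally closed set of codimension $c$ whose general member has general support. By Corollary \ref{small}, a general set of at most $53n^2d$ points is dependent in degree $\delta$. This is false, since $N_\delta>53n^2d$ by \eqref{growth}.
\end{proof}

\subsection{Case of arbitrary length}

\begin{exa}\label{coll}
Let $r\ge\delta+2$, and fix $\delta+2$ indices. The expressions whose points with these indices are collinear form an irreducible subset of $\Ec_r$ of codimension $\delta(n-1)$. We call it a \emph{collinear locus}. Its general member lies in $\Bc_{r,s}$. Indeed, the corresponding partial sum is a binary form. If $s=r$, then $2(\delta+2)>d+1$, so its expression moves in a family of positive dimension. If $s=r-1$, it is a general binary form, hence a sum of $\lfloor d/2\rfloor+1=\delta+1$ powers by Sylvester's theorem.
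\end{exa}

\begin{thm}\label{main}
For all but finitely many pairs $(n,d)$ with $n\ge2$ and $d\ge11$, the following holds. Let $s\in\{r-1,r\}$, $\delta=\lfloor(d-1+r-s)/2\rfloor$ and $k=N-s(n+1)$. If $r\le\delta+1$, then $\Bc_{r,s}$ is empty. If $r\ge\delta+2$, then
$$\codim_{\Ec_r}\Bc_{r,s}=\min\{\delta(n-1),\ k_+\}.$$
If moreover $\delta(n-1)<k$, the components of maximal dimension of the closure of $\Bc_{r,s}$ are exactly the collinear loci.
\end{thm}
\begin{proof}
Any $\delta+1$ points are independent in degree $\delta$, so the first claim follows from Proposition \ref{cat}. Let $r\ge\delta+2$.

Suppose that $k<0$. If $s=r$, all fibres of $\Sigma$ on $\Ec_r$ have positive dimension, so $\Bc_{r,r}=\Ec_r$. If $s=r-1$, Proposition \ref{interp} with $X=\emptyset$ shows that $\Sigma$ is dominant on both $\Ec_s$ and $\Ec_r$, so $\Bc_{r,s}$ is dense.

Suppose that $k\ge0$. The codimension is at most $\delta(n-1)$, by Example \ref{coll}. If $k\le\delta(n-1)$, then $k\le nd$, and the codimension is at most $k$ by Theorem \ref{general}.

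Conversely, let $\Uc\subset\Bc_{r,s}$ be irreducible and locally closed, of codimension $c$, with $c<k$ and $c\le\delta(n-1)$. By Corollary \ref{small}, there is a set of $m\le53n^2d$ indices on which the general member of $\Uc$ gives a circuit in degree $\delta$. These circuits form a family of codimension at most $c$ in $(\Pj^n)^m$. By Proposition \ref{circ} they are collinear, so $m=\delta+2$. Hence $\Uc$ lies in a collinear locus. This forces $c=\delta(n-1)$, and $\Uc$ is dense in that locus. The lower bound and the last claim follow.
\end{proof}

\begin{rem}
Theorem \ref{main} shows that generic identifiability survives arbitrary constraints. Impose on the coefficients of $a_1,\dots,a_r$ fewer than
$$\min\{\lfloor(d-1)/2\rfloor(n-1),\ N-r(n+1)\}$$
polynomial equations, of any degrees. Then, on every component of the resulting subvariety of $\Ec_r$, the general expression is minimal and unique.
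\end{rem}

\end{document}
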